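\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\hb}{\hbar}
\newcommand{\oo}{\mathcal O}
\newcommand{\ohb}{\mathcal O_\hbar}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\T}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\mm}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\jj}{\mathfrak j}
\newcommand{\nn}{\mathfrak n}
\newcommand{\YY}{\mathfrak Y}
\newcommand{\EE}{\mathsf E}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
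\newcommand{\dr}{\mathrm{DR}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Quantization to finite order]{Quantization to Finite Order on\\ Lagrangian Subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $s$, we give a necessary and sufficient condition for a vector bundle on a smooth Lagrangian subvariety to admit a quantization modulo $\hb^{s+1}$, and we classify these quantizations. For a formal quantization of the ambient variety, the condition places each period in a prescribed step of the Hodge filtration. A form of the criterion holds for algebras that are defined only modulo $\hb^{s+1}$, and also in characteristic $p>s+1$. The bound on $p$ is sharp.
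\end{abstract}
\maketitle

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

\subsection{}
Let $(X,\om)$ be a smooth symplectic variety over a field $\kk$, and let $i_Y:Y\hookrightarrow X$ be a smooth connected closed Lagrangian subvariety. Put $R_s=\kk[\hb]/\hb^{s+1}$ and $R_\infty=\kk[[\hb]]$. A \emph{quantization of $X$ of order $s$}, where $1\le s\le\infty$, is a Zariski sheaf $A$ of flat $R_s$-algebras with $A/\hb A=\oo_X$, in which the commutator is $\hb$ times the Poisson bracket modulo $\hb^2$. A \emph{quantization over $A$} of a vector bundle $E$ on $Y$ is an $R_s$-flat left $A$-module $M$ with $M/\hb M\cong (i_Y)_*E$. For $s=\infty$ we require algebras and modules to be $\hb$-adically complete, and we call the quantizations \emph{formal}.

Suppose that $\kk$ has characteristic zero and that $\ohb$ is a formal quantization of $X$. By a quantization of $E$ \emph{of order $s$} we then mean one over $\ohb/\hb^{s+1}\ohb$. Two invariants are relevant. The first is the period of Bezrukavnikov and Kaledin \cite{BK1},
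\[
[\om]+\hb\,\om_1+\hb^2\om_2+\ldots\ \in H^2_\dr(X)[[\hb]].
\]
The second is the class $At(\ohb,Y)\in H^2(\Om_Y^{\ge1})$ of \cite[\S5.3]{BGKP}, which refines $i_Y^*\om_1$. Baranovsky, Ginzburg, Kaledin and Pecharich \cite[Theorem 1.1.4]{BGKP} proved that a line bundle $L$ has a formal quantization if and only if $c_1(L)-\frac12c_1(K_Y)=At(\ohb,Y)$ and $i_Y^*\om_j=0$ for all $j\ge2$. Baranovsky and Chen \cite{BC} extended this to vector bundles.

These theorems do not say at which order a bundle ceases to be quantizable. The question is discussed in \cite[\S6.3]{BGKP}, where a necessary condition and a sufficient condition are stated, two orders apart. For projective $Y$, and $\ohb$ split to first order, it is also suggested there that the successive obstructions should be Hodge components of the classes $i_Y^*\om_j$. We prove this in all orders and all ranks, without either assumption.

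Let $F^qH^2_\dr(Y)$ denote the image of $H^2(\Om_Y^{\ge q})$ in $H^2_\dr(Y)$, so that $F^q=0$ for $q\ge3$. Put $\oo_m=\oo_Y\otimes R_m$ and $\Om^q_m=\Om^q_Y\otimes R_m$. These sheaves are zero for $m<0$, and for $m=\infty$ the tensor product is completed. We need the complex
\begin{equation}\label{cx}
\CC_s^\times:\qquad \oo_s^\times\xrightarrow{\ d\log\ }\Om^1_{s-1}\xrightarrow{\ d\ }\Om^2_{s-2}\xrightarrow{\ d\ }\Om^3_{s-3}\longrightarrow\ldots
\end{equation}

\begin{theorem}\label{main}
Let $\ohb$ be a formal quantization of $X$ in characteristic zero, let $E$ be a vector bundle of rank $r\ge1$ on $Y$, and let $1\le s\le\infty$.

{\rm(i)} The bundle $E$ has a quantization of order $s$ if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] The projective bundle $\mathbb P(E)$ has an algebraic connection, which is flat if $s\ge2$.
\item[(b)] The equation $\frac1rc_1(E)-\frac12c_1(K_Y)=At(\ohb,Y)$ holds in $H^2(\Om_Y^{\ge1})$ if $s\ge2$, and in $H^1(Y,\Om^1_Y)$ if $s=1$.
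\item[(c)] One has $i_Y^*\om_j\in F^{s+2-j}H^2_\dr(Y)$ for all integers $j$ with $2\le j\le s+1$.
\end{enumerate}

{\rm(ii)} The isomorphism classes of quantizations of order $s$ of line bundles on $Y$, if there are any, form a torsor over the hypercohomology group $H^1(Y,\CC_s^\times)$.
\end{theorem}

For a line bundle, (a) is empty. Condition (c) says that $i_Y^*\om_j=0$ for $2\le j<s$, that $i_Y^*\om_s$ is the class of a global closed 2-form (if $s\geq 2$), and that $i_Y^*\om_{s+1}$ maps to zero in $H^2(Y,\oo_Y)$. For $s=\infty$ one recovers \cite[Theorem 1.1.4]{BGKP} and the existence criterion of \cite{BC}. For $s=1$, condition (c) determines the vanishing condition in $H^2(Y,\oo_Y)$ that was left implicit in \cite{BGP}, in the form expected in \cite[\S6.3]{BGKP}.

\subsection{}
The problem of order $s$ makes sense when the algebra itself is given only to order $s$, and over any field. We solve it in this setting when $(s+1)!\ne0$ in $\kk$. Let $\CC_s\subset\CC_s^\times$ be the subcomplex whose first term is $1+\hb\oo_s$. Write $\Om_Y^{[l,m]}$ for the part of the de Rham complex in degrees $l,\ldots,m$. The logarithm gives an isomorphism
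\begin{equation}\label{split}
\CC_s\ \cong\ \Om_Y^{[1,s]}\ \oplus\ \bigoplus_{j=1}^s\hb^j\,\Om_Y^{[0,s-j]}.
\end{equation}
We regard $c_1(E)$ as an element of $H^2(Y,\CC_s)$ via the first summand. In \S\ref{threeform} we attach to a quantization $A$ of order $s$ a 3-form $H(A,Y)$ on $Y$. It is zero if $s=1$, and also if $A$ extends locally to order $s+1$.

\begin{theorem}\label{general}
Let $1\le s<\infty$, assume $(s+1)!\ne0$ in $\kk$, and let $A$ be any quantization of $X$ of order $s$. If $H(A,Y)\neq0$, no nonzero vector bundle on $Y$ has a quantization over $A$. If $H(A,Y)=0$, there is a canonical class $\lambda(A,Y)\in H^2(Y,\CC_s)$ with the following properties.

{\rm(i)} A vector bundle $E$ whose rank $r$ is invertible in $\kk$ has a quantization over $A$ if and only if it satisfies condition {\rm(a)} above and $\frac1rc_1(E)=\lambda(A,Y)$.

{\rm(ii)} The category of quantizations over $A$ of vector bundles on $Y$ is equivalent to the category of connections twisted by a cocycle representing $\lambda(A,Y)$, as defined in \S\ref{twisted}. The isomorphism classes of rank one objects, if there are any, form a torsor over $H^1(Y,\CC_s^\times)$.
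\end{theorem}

The restriction on the characteristic cannot be weakened.

\begin{theorem}\label{sharp}
Over any algebraically closed field of characteristic $p>0$ there exist $X$, $Y$, a formal quantization $\ohb$ of $X$, and a line bundle $L$ on $Y$ with $c_1(L)=0$ in $H^2(\Om_Y^{\ge1})$, such that $\oo_Y$ has a formal quantization but $L$ has no quantization of order $p-1$. Hence, for $s\ge p-1$, quantizability to order $s$ is not determined by $c_1$.
\end{theorem}

\subsection{}
Quantization of square roots of $K_Y$ goes back to Kashiwara \cite{Ka} and to D'Agnolo and Schapira \cite{DS}. Orders one and two were studied in \cite{BGP} and \cite{Pe}, more generally for coisotropic subvarieties. The explicit conditions found there are shown to be sufficient under vanishing assumptions such as $H^2(Y,\oo_Y)=0$. According to \cite[\S6.3]{BGKP}, Behrend and Fantechi found a formula for the remaining first order obstruction; we do not use it. Bordemann \cite{Bo} computed obstructions through order three in the $C^\infty$ setting. Baranovsky and Huey \cite{BH} treat finite order extensions of quantized bundles on $X$ itself. In characteristic $p$, formal quantizations on restricted Lagrangian subvarieties were studied by Mundinger \cite{Mu}.

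The proofs in \cite{BGKP,BC} rest on the fact that a formal quantization of a bundle has a unique formal local model. At finite order this fails, because the top coefficient of the curvature is arbitrary. We use instead a local description of the algebra by differential operators on $Y$, as in \cite{NT}, together with the action of elements of $\hb^{-1}J$, where $J$ is the ideal of $Y$ in $A$; compare \cite{KS,BGKP}. The main new step is Proposition \ref{action}. It shows that the group which relates two local descriptions acts canonically on modules of finite order, whatever their top curvature.

\section{Basic constructions}\label{sec2}

In Sections \ref{sec2}--\ref{sec4} we assume that $s<\infty$ and $(s+1)!\ne0$ in $\kk$, and we fix a quantization $A$ of order $s$. Put $n=\dim Y$.

\subsection{}
Let $I\subset\oo_X$ be the ideal of $Y$ and $J\subset A$ its preimage. We identify $I/I^2$ with the tangent sheaf $\T_Y$ by $a\mapsto\{a,-\}|_Y$.

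\begin{lemma}\label{graded}
For $m\ge1$ one has $J^m\cap\hb A=\hb J^{m-1}$. For $1\le m\le s$ there is an exact sequence
\[
0\to J^{m-1}/J^m\xrightarrow{\ \hb\ }J^m/J^{m+1}\to\Sym^m\T_Y\to0 .
\]
\end{lemma}

\begin{proof}
Work at a point of $Y$, and let $y_1,\ldots,y_n\in J$ lift a regular sequence generating $I$. We have $[A,A]\subset\hb A$ and, since $Y$ is coisotropic, $[J,J]\subset\hb J$. Hence permuting the factors in a product of $m$ elements of $J$ changes the product by an element of $\hb J^{m-1}$, and
$J^m=\sum_{|\nu|=m}Ay^\nu+\hb J^{m-1}$.

Suppose $\sum a_\nu y^\nu\in\hb A$. Modulo $\hb$, this is a relation among the monomials of degree $m$ in a regular sequence. Such relations are generated by the relations $y_i\cdot(y_jw)-y_j\cdot(y_iw)$, where $w$ is a monomial of degree $m-1$. Evaluated in $A$, these give elements of $\hb J^m$. Thus $\sum a_\nu y^\nu\in\hb J^m$, which proves the first assertion. The second follows, since $I^m/I^{m+1}=\Sym^m\T_Y$ and the kernel of $\hb$ on $A$ is $\hb^sA\subset J^s$.
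\end{proof}

Put $B=A/J^{s+1}$ and $\jj=J/J^{s+1}$. These are sheaves on $Y$. By the lemma, multiplication by $\hb$ gives an injection $B/\jj^s\to B$. It also turns the $\oo_Y$-bimodules $G^m=\jj^m/\jj^{m+1}$ into a chain
\[
\oo_Y=G^0\subset G^1\subset\ldots\subset G^s,\qquad G^m/G^{m-1}=\Sym^m\T_Y .
\]
Each $G^m$ is coherent as a left module. Hence, over an affine open set, sections of the subquotients of $B$ that occur below can be lifted to $B$.

A \emph{chart} is an affine open set $U\subset Y$ with \'etale coordinates $x_1,\ldots,x_n$. We write $\partial_i$ for the coordinate vector fields. On a chart, the operators $\delta_i(a)=ax_i-x_ia$ on $G^m$ commute with each other and take $G^m$ to $G^{m-1}$. On $\Sym\T_Y$ they induce contraction with $dx_i$. Put $\Lambda^q=\Lambda^q(\kk^n)$.

\begin{lemma}\label{koszul}
For $m\le s$, the Koszul complex of the operators $\delta_i$,
\[
0\to\oo_Y\to G^m\to G^{m-1}\otimes\Lambda^1\to G^{m-2}\otimes\Lambda^2\to\ldots,
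\]
is exact on sections over a chart. For $m=s+1$ the terms with $q\ge1$ are defined, and the complex is exact at the terms with $q\ge2$.
\end{lemma}

\begin{proof}
Filter by the analogous complexes with smaller $m$. The quotients are the homogeneous parts of degrees $1,\ldots,m$ of the de Rham complex of a polynomial ring over $\oo(U)$. These are exact by the Euler homotopy, because $m!\ne0$ in $\kk$.
\end{proof}

\subsection{}
We next construct local normal forms.

\begin{definition}
A \emph{polarization} over $U$ is a $\kk$-algebra section $\sigma:\oo_U\to B|_U$ of the projection. We extend it $R_s$-linearly to $\oo_s$. A \emph{frame} is a polarization together with an additive map $\tau:\T_U\to\jj|_U$ such that
\[
\tau(fv)=\sigma(f)\tau(v),\qquad[\tau(v),\sigma(f)]=\hb\,\sigma(vf)\qquad(f\in\oo_U,\ v\in\T_U).
\]
\end{definition}

\begin{lemma}\label{frames}
Let $U$ be a chart.

{\rm(i)} The coordinates $x_i$ have commuting lifts $\wt x_i\in B(U)$.

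{\rm(ii)} For any such lifts there is a unique polarization with $\sigma(x_i)=\wt x_i$. It identifies $\oo_s$ with the centralizer of the $\wt x_i$.

{\rm(iii)} Every polarization over $U$ extends to a frame $(\sigma,\tau)$. Any other extension has the form $\tau+\hb\,\sigma\circ\alpha$ for a unique $\alpha\in\Om^1_{s-1}(U)$.
\end{lemma}

\begin{proof}
(i) Choose arbitrary lifts, and suppose that the commutators $c_{ij}=[\wt x_i,\wt x_j]$ lie in $\jj^m$, where $1\le m\le s$. They are divisible by $\hb$, so their classes lie in $G^{m-1}\subset G^m$. By the Jacobi identity they form a cocycle in $G^{m-1}\otimes\Lambda^2$. Adding $a_i\in\jj^m$ to $\wt x_i$ changes the class of $c_{ij}$ by $\delta_ja_i-\delta_ia_j$. By Lemma \ref{koszul} we can arrange that $c_{ij}\in\jj^{m+1}$, and we conclude by induction.

The same induction, applied to cocycles in $G^{m-1}\otimes\Lambda^1$, proves the following statement for commuting lifts.

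$(*)$ \emph{Let $a\in B$, $c_i\in\kk$ and $l\ge1$. If all the elements $[a,\wt x_i]-c_i\hb$ lie in $\jj^l$, then they can be made zero by adding an element of $\jj^l$ to $a$.}

(ii) Let $Z\subset B|_U$ be the centralizer. By $(*)$ with $c_i=0$ and $l=1$, it surjects onto $\oo_U$. By Lemma \ref{koszul}, the image of $Z\cap\jj^m$ in $G^m$ is $\oo_U$. Hence $Z\cap\jj^m=\hb^mZ$, and $\hb^mZ/\hb^{m+1}Z=\oo_U$ for $m\le s$. If $[Z,Z]\subset\hb^mZ$, the commutator modulo $\hb^{m+1}$ is a biderivation of $\oo_U$ that kills the $x_i$, so it vanishes. Thus $Z$ is commutative. Since the coordinates are \'etale, the map $x_i\mapsto\wt x_i$ extends uniquely to a section $\oo_U\to Z$, and this section gives $\oo_s\cong Z$. Any polarization with $\sigma(x_i)=\wt x_i$ takes values in $Z$, which proves uniqueness.

(iii) Apply $(*)$ with $l=2$ to a lift of $\partial_i\in I/I^2$. We obtain $y_i\in\jj$ with $[y_i,\wt x_j]=\hb$ for $i=j$ and $[y_i,\wt x_j]=0$ otherwise. The derivation $[y_i,-]$ preserves $Z\cong\oo_s$, so it acts there as $\hb\partial_i$. Put $\tau(\sum f_i\partial_i)=\sum\sigma(f_i)y_i$. The difference of two choices of $\tau$ is $\oo_U$-linear and takes values in $Z\cap\jj=\hb Z$.
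\end{proof}

The \emph{curvature} $\beta\in\Om^2_{s-2}(U)$ of a frame is defined by
\[
[\tau(v),\tau(w)]-\hb\,\tau([v,w])=\hb^2\sigma(\beta(v,w)).
\]
Indeed, the left side is $\oo_U$-bilinear and lies in $Z\cap\jj^2=\hb^2Z$. Adding $\hb\,\sigma\circ\alpha$ to $\tau$ adds $d\alpha$ to $\beta$.

Put $y_i=\tau(\partial_i)$ and $\beta_{ij}=\beta(\partial_i,\partial_j)$, and omit $\sigma$ from the notation. Lemma \ref{graded} gives $B|_U=\bigoplus_{|\nu|\le s}\oo_{s-|\nu|}\,y^\nu$. Consequently $B|_U$ is presented by the generators $\oo_s$ and $y_1,\ldots,y_n$, the relations
\begin{equation}\label{relations}
[y_i,f]=\hb\,\partial_if,\qquad[y_i,y_j]=\hb^2\beta_{ij},
\end{equation}
and the vanishing of every product of $s+1$ of the elements $\hb,y_1,\ldots,y_n$.

\subsection{}\label{threeform}
The formula $\hb\{a,b\}=[a,b]$ defines a bracket on $A/\hb^sA$, which is a derivation in each argument. Its Jacobiator $\{a,\{b,c\}\}+\{b,\{c,a\}\}+\{c,\{a,b\}\}$ is alternating and is a derivation in each argument. By the Jacobi identity for commutators in $A$, it takes values in $\hb^{s-1}A/\hb^sA$. So it equals $\hb^{s-1}$ times a trivector field on $X$. Restricting this field to $I/I^2=\T_Y$, we obtain a 3-form on $Y$, which we denote by $H(A,Y)$.

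This form vanishes if $s=1$, or if $A$ extends locally to order $s+1$. For $s\ge2$, evaluate the Jacobiator on the elements $y_i$ modulo $J^s$. By \eqref{relations}, the curvature of any frame satisfies
\begin{equation}\label{dbeta}
d\beta=\hb^{s-2}H(A,Y)\qquad\text{in }\ \Om^3_{s-2}.
\end{equation}

\subsection{}
Call a $B$-module $M$ \emph{admissible} if it is flat over $R_s$ and $\jj M\subset\hb M$. If $M$ quantizes a bundle on $Y$, then $JM\subset\hb M$, so $J^{s+1}M=0$ and $M$ is an admissible $B$-module.

For admissible $M$, multiplication by $\hb$ identifies $M/\hb^sM$ with $\hb M$. Each $a\in\jj$ kills $\hb^sM$, so it defines an operator $D_a$ on $M/\hb^sM$ by
\[
\hb\,D_a(m)=am .
\]
We have $D_\hb=\mathrm{id}$, and $D_{bac}=bD_ac$ for $b,c\in B$.

\begin{lemma}\label{local}
Fix a frame with curvature $\beta$ on a chart. Let $\oo_s$ act through $\sigma$, and put $\nabla_v=D_{\tau(v)}$. This identifies the category of admissible modules with the category of pairs $(V,\nabla)$, where $V$ is an $R_s$-flat $\oo_s$-module and $\nabla$ is an $R_s$-linear connection on $V/\hb^sV$ whose curvature on $V/\hb^{s-1}V$ is multiplication by $\beta$.
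\end{lemma}

\begin{proof}
Use the presentation of $B$, with $y_i$ acting as $\hb\nabla_{\partial_i}$. The first relation in \eqref{relations} is the Leibniz rule on $V/\hb^sV$. The second reads $\hb^2([\nabla_{\partial_i},\nabla_{\partial_j}]-\beta_{ij})=0$, which by flatness is the condition on the curvature. The remaining relations hold automatically.
\end{proof}

By flatness, $V$ is locally free of finite rank if and only if $V/\hb V$ is a vector bundle. If this bundle is nonzero, the Bianchi identity on $V/\hb^{s-1}V$ gives $d\beta=0$. In view of \eqref{dbeta}, this proves the first assertion of Theorem \ref{general}.

\begin{rem}
In characteristic zero, a coherent sheaf with a connection is locally free. So vector bundles are then the only coherent $\oo_Y$-modules that can be quantized, even to order one.
\end{rem}

\section{Comparison of polarizations}

From now on we assume $H(A,Y)=0$. Two polarizations ought to be conjugate by the exponential of an element of $\hb^{-1}J^2$, and an element $\hb^{-1}ab$ ought to act on a module as $\hb D_aD_b$. This rule is ambiguous at finite order, since $\hb([\nabla_{\partial_i},\nabla_{\partial_j}]-\beta_{ij})$ need not vanish. We remove the ambiguity by ordering the quadratic terms symmetrically.

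\subsection{}
Write $\bar a\in\T_Y$ for the image of $a\in\jj$. Let $Q$ be the quotient of the $B$-bimodule $\jj\otimes_B\jj$ by the sub-bimodule of elements $a\otimes\hb-\hb\otimes a$. Define
\[
\varepsilon:Q\to\Lambda^2\T_Y,\quad a\otimes b\mapsto\bar a\wedge\bar b,\qquad\qquad\nn=\Ker\varepsilon .
\]
Thus $\nn$ is a sheaf of $B$-bimodules on $Y$, defined without any choices.

To describe $\nn$ locally, fix a frame on a chart $U$. Regard its curvature $\beta$ as a polynomial in $\hb$ of degree at most $s-2$. Let $\wt B$ be the $\kk[\hb]$-algebra generated by $\oo_U[\hb]$ and $y_1,\ldots,y_n$ subject only to \eqref{relations}. By \eqref{dbeta} we have $d\beta=0$. The Poincar\'e--Birkhoff--Witt theorem \cite{Ri} therefore shows that $\wt B$ is a free left $\oo_U$-module with basis $\hb^jy^\nu$. Let $\wt\jj=(\hb,y_1,\ldots,y_n)$. Then $\wt\jj^{\,m}$ is spanned by the monomials with $j+|\nu|\ge m$, and $B|_U=\wt B/\wt\jj^{\,s+1}$. There is a surjective bimodule map
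\[
\mu:\ Q|_U\longrightarrow\hb^{-1}\wt\jj^{\,2}/\hb^{-1}\wt\jj^{\,s+2},\qquad a\otimes b\mapsto\hb^{-1}ab .
\]

\begin{lemma}\label{mu}
The restriction of $\mu$ to $\nn|_U$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $F$ be the free left $\wt B$-module on $e_0,\ldots,e_n$. Map it onto $\wt\jj$ by $e_0\mapsto\hb$ and $e_i\mapsto y_i$. The kernel $S$ is generated by the elements
\[
y_ie_0-\hb e_i,\qquad y_ie_j-y_je_i-\hb\beta_{ij}e_0 .
\]
To see this, filter by the degree in $y$. The associated graded algebra is $\oo_U[\hb,y_1,\ldots,y_n]$, and the leading terms of these elements are the Koszul relations of the regular sequence $\hb,y_1,\ldots,y_n$.

We have $\wt\jj\otimes_{\wt B}\wt\jj=\wt\jj F/\wt\jj S$ and $S\subset\wt\jj F$. So the kernel of the multiplication map $\wt\jj\otimes_{\wt B}\wt\jj\to\wt\jj^{\,2}$ is $S/\wt\jj S$. The tensors with a factor in $\wt\jj^{\,s+1}$ vanish in $Q$ and multiply onto $\wt\jj^{\,s+2}$. It follows that $\Ker\mu$ is the image of $S/\wt\jj S$ in $Q$. This is an $\oo_U$-module generated by the elements
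\[
y_i\otimes y_j-y_j\otimes y_i-\hb\beta_{ij}\otimes\hb,\qquad i<j .
\]
The map $\varepsilon$ sends these generators to the basis $2\,\partial_i\wedge\partial_j$ of $\Lambda^2\T_U$. Hence $\varepsilon$ restricts to an isomorphism on $\Ker\mu$, and $Q|_U=\Ker\mu\oplus\nn|_U$.
\end{proof}

\subsection{}
Let $\{-,-\}:B\times B\to B/\jj^s$ be given by $\hb\{a,b\}=[a,b]$. For $a,b\in\jj$ and $c\in B$ put
\[
\iota(a)=\hb\otimes a\in\nn,\qquad \ad_{a\otimes b}(c)=a\{b,c\}+\{a,c\}b\in\jj .
\]
In a local model we have $\mu\iota(a)=a$ and $\ad_u(c)=[\mu(u),c]$. Hence $\iota$ is injective, and $\ad_u$ is a well-defined $R_s$-linear derivation of $B$ for every $u\in Q$. It takes $\jj^m$ to $\jj^{m+1}$. This derivation acts on $Q$ by
\[
[u,a\otimes b]=\ad_u(a)\otimes b+a\otimes\ad_u(b),
\]
with values in $\nn$, and $\mu$ carries this bracket to the commutator. By Lemma \ref{mu}, the bracket makes $\nn$ a sheaf of Lie algebras, $\ad$ is a representation of $\nn$, and
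\begin{equation}\label{identities}
uc-cu=\iota(\ad_uc),\qquad[u,\iota(a)]=\iota(\ad_ua)\qquad(u\in\nn,\ c\in B,\ a\in\jj).
\end{equation}
Indeed, both sides of each equation lie in $\nn$ and have the same image under $\mu$.

In a local model, let $\nn^m\subset\nn$ correspond to $\hb^{-1}\wt\jj^{\,m+1}$. Then $\nn^1=\nn$, $\nn^{s+1}=0$ and $[\nn^l,\nn^m]\subset\nn^{l+m}$. Since $s!\ne0$ in $\kk$, the Campbell--Hausdorff formula defines a sheaf of groups $N=\exp\nn$. It acts on $B$ by the algebra automorphisms $\Ad(e^u)=\exp(\ad_u)$, which are trivial on each $G^m$.

\begin{proposition}\label{action}
The group $N$ acts on every admissible module $M$ by $R_s$-linear automorphisms $\rho(g)$, congruent to the identity modulo $\hb$. This action commutes with all morphisms of admissible modules, and
\[
\rho(g)(cm)=\Ad(g)(c)\,\rho(g)(m),\qquad\rho(e^{\iota(a)})(m)=e^am\qquad(c\in B,\ a\in\jj).
\]
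\end{proposition}

\begin{proof}
Let $\rho(a\otimes b)$ be the composition
\[
M\longrightarrow M/\hb^sM\xrightarrow{\ D_aD_b\ }M/\hb^sM\xrightarrow{\ \hb\ }M .
\]
This defines a bimodule map from $Q$ to the sheaf of $R_s$-linear endomorphisms of $M$. It is functorial in $M$, and $\rho(\iota(a))=a$.

Let $u\in\nn$. Applying $\rho$ to the first equation in \eqref{identities}, we get $[\rho(u),c]=\ad_u(c)$ as operators on $M$. Take $c=a\in\jj$ and divide by $\hb$. This gives $[\rho(u),D_a]=D_{\ad_u(a)}$ on $M/\hb^sM$. Therefore
\[
[\rho(u),\rho(a\otimes b)]=\hb\bigl(D_{\ad_u(a)}D_b+D_aD_{\ad_u(b)}\bigr)=\rho([u,a\otimes b]).
\]
So $\rho$ is a representation of the Lie algebra $\nn$, compatible with its action on $B$. Each $\rho(u)$ maps $M$ into $\hb M$, so any product of $s+1$ such operators vanishes. We may thus put $\rho(e^u)=\exp\rho(u)$, and all the assertions follow.
\end{proof}

\subsection{}
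For a polarization $\sigma$ and $t\in1+\hb\oo_s$, put $[t]_\sigma=\exp\iota\sigma(\log t)\in N$. This defines an injective homomorphism. The element $[t]_\sigma$ acts on $B$ by conjugation with $\sigma(t)$, and on admissible modules by multiplication with $\sigma(t)$. By \eqref{identities},
\begin{equation}\label{conj}
g\,[t]_\sigma\,g^{-1}=[t]_{\Ad(g)\sigma}\qquad(g\in N).
\end{equation}

\begin{lemma}\label{transitive}
For a chart $U$, the group $N(U)$ acts transitively on the polarizations over $U$. The stabilizer of $\sigma$ consists of the elements $[t]_\sigma$.
\end{lemma}

\begin{proof}
Fix a local model. The bimodule $G^{s+1}:=\wt\jj^{\,s+1}/\wt\jj^{\,s+2}$ prolongs the chain of the $G^m$. With this term, the proof of Lemma \ref{koszul} shows that the whole complex is exact for $m=s+1$. For $1\le m\le s$ we have $\nn^m/\nn^{m+1}=G^{m+1}$. If $u\in\nn^m$, the class of $\ad_u\sigma(x_i)$ in $G^m$ is obtained by applying $\delta_i$ to the class of $u$.

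Let $\sigma,\sigma'$ be polarizations with $a_i=\sigma'(x_i)-\sigma(x_i)\in\jj^m$. Both sets of lifts commute, so $\delta_ja_i=\delta_ia_j$ in $G^m$. By exactness there is $u\in\nn^m$ with $\Ad(e^u)\sigma(x_i)\equiv\sigma'(x_i)$ modulo $\jj^{m+1}$. Transitivity follows by induction and Lemma \ref{frames}(ii).

If $e^u$ fixes $\sigma$, then $\ad_u=\log\Ad(e^u)$ kills every $\sigma(x_i)$. If $u\in\nn^m$, exactness shows that $u\equiv\iota\sigma(\hb^mf)$ modulo $\nn^{m+1}$ for some $f\in\oo(U)$. Subtract this element and continue. We obtain $u\in\iota\sigma(\hb\oo_s)$.
\end{proof}

\section{Twisted connections associated with a quantization}\label{sec4}

\subsection{}\label{twisted}
Let $\{U_a\}$ be a finite cover of $Y$ by charts; their intersections are again charts. A \v Cech 2-cocycle of $\CC_s$ is a collection $z=(t,\alpha,\beta)$ with
\[
t_{abc}\in1+\hb\oo_s(U_{abc}),\qquad\alpha_{ab}\in\Om^1_{s-1}(U_{ab}),\qquad\beta_a\in\Om^2_{s-2}(U_a),
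\]
such that $t$ is a \v Cech cocycle, $d\beta_a=0$ in $\Om^3_{s-3}$, and
\begin{equation}\label{cocycle}
\alpha_{ab}+\alpha_{bc}-\alpha_{ac}=d\log t_{abc},\qquad\beta_a-\beta_b=d\alpha_{ab}.
\end{equation}
By \eqref{split}, the terms of $\CC_s$ are coherent, so this \v Cech complex computes $H^*(Y,\CC_s)$. We write the group law on cocycles additively.

\begin{definition}
A \emph{$z$-connection} consists of locally free $\oo_s$-modules $V_a$ of finite rank on $U_a$, $R_s$-linear connections $\nabla_a$ on $V_a/\hb^sV_a$, and $\oo_s$-linear isomorphisms $\phi_{ab}:V_b\to V_a$ over $U_{ab}$, such that
\begin{equation}\label{zconn}
\nabla_a^2\equiv\beta_a\ \ (\mathrm{mod}\ \hb^{s-1}),\qquad
\nabla_a-\phi_{ab}\nabla_b\phi_{ab}^{-1}=\alpha_{ab},\qquad
\phi_{ab}\phi_{bc}=t_{abc}\,\phi_{ac}.
\end{equation}
A morphism is a collection of $\oo_s$-linear maps commuting with the $\nabla_a$ and the $\phi_{ab}$.
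\end{definition}

Since $t\equiv1$ modulo $\hb$, the sheaves $V_a/\hb V_a$ glue to a vector bundle on $Y$, which we call the \emph{reduction}. The tensor product of a $z$-connection and a $z'$-connection is a $(z+z')$-connection, and the dual of a $z$-connection is a $(-z)$-connection. The cocycle $z$ is a coboundary exactly when there is a $z$-connection with $V_a=\oo_s$ and $\phi_{ab}\equiv1$ modulo $\hb$. If $e_{ab}$ are transition functions of $\det E$, then $c_1(E)$ is the class of $(1,d\log e_{ab},0)$.

\subsection{}
Choose a frame $(\sigma_a,\tau_a)$ on each $U_a$, and let $\beta_a$ be its curvature. By Lemma \ref{transitive} we can choose $g_{ab}\in N(U_{ab})$ with $\Ad(g_{ab})\sigma_b=\sigma_a$. By Lemmas \ref{frames}(iii) and \ref{transitive}, there are unique $\alpha_{ab}$ and $t_{abc}$ such that
\begin{equation}\label{defz}
\Ad(g_{ab})\tau_b=\tau_a-\hb\,\sigma_a\circ\alpha_{ab},\qquad g_{ab}\,g_{bc}=[t_{abc}]_{\sigma_a}\,g_{ac}.
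\end{equation}

\begin{lemma}\label{class}
The collection $z=(t,\alpha,\beta)$ is a cocycle. Its class $\lambda(A,Y)\in H^2(Y,\CC_s)$ does not depend on the choices.
\end{lemma}

\begin{proof}
Expanding $g_{ab}g_{bc}g_{cd}$ in two ways and using \eqref{conj}, we get $t_{abc}t_{acd}=t_{bcd}t_{abd}$. Conjugation by $\sigma_a(t)$ takes $\tau_a$ to $\tau_a-\hb\,\sigma_a\circ d\log t$. So, applying both sides of the second equation in \eqref{defz} to $\tau_b$, we get the first equation in \eqref{cocycle}. Comparing curvatures in the first equation in \eqref{defz} gives the second equation in \eqref{cocycle}. Finally, $d\beta_a=0$ by \eqref{dbeta}.

Two systems of choices can be included in a single system on the disjoint union of the two covers. The resulting cocycle restricts to both given ones, so their classes agree.
\end{proof}

\begin{proposition}\label{equivalence}
The category of quantizations over $A$ of vector bundles on $Y$, with all $A$-linear maps as morphisms, is equivalent to the category of $z$-connections. The equivalence commutes with reduction modulo $\hb$.
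\end{proposition}

\begin{proof}
By Lemma \ref{local}, a pair $(V_a,\nabla_a)$ satisfying the first equation in \eqref{zconn} is the same as an admissible module $M_a$ on $U_a$ whose reduction is a vector bundle.

Let $\phi_{ab}:M_b\to M_a$ be an $R_s$-linear isomorphism over $U_{ab}$. The algebra $B$ is generated by the images of $\sigma_b$ and $\tau_b$. Hence, by \eqref{defz}, the map $\phi_{ab}$ is $\oo_s$-linear and satisfies the second equation in \eqref{zconn} if and only if it is semilinear with respect to $\Ad(g_{ab})$. By Proposition \ref{action}, this holds if and only if
\begin{equation}\label{psi}
\psi_{ab}=\rho(g_{ab})^{-1}\phi_{ab}
\end{equation}
is $B$-linear. In that case $\psi_{ab}$ commutes with the action of $N$, and so
\begin{equation}\label{triple}
\phi_{ab}\phi_{bc}=\rho(g_{ab}g_{bc})\,\psi_{ab}\psi_{bc}=t_{abc}\,\rho(g_{ac})\,\psi_{ab}\psi_{bc}.
\end{equation}
Thus the third equation in \eqref{zconn} is equivalent to $\psi_{ab}\psi_{bc}=\psi_{ac}$. Similarly, a collection of $B$-linear maps commutes with the $\phi_{ab}$ if and only if it commutes with the $\psi_{ab}$. We have identified $z$-connections with gluing data for $B$-modules. The last assertion holds because $\psi_{ab}\equiv\phi_{ab}$ modulo $\hb$.
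\end{proof}

\subsection{Proof of Theorem \ref{general}}\label{proofgen}
The assertion about $H(A,Y)$ was proved after Lemma \ref{local}.

(ii) The equivalence is Proposition \ref{equivalence}. By tensor products and duals, the isomorphism classes of rank one $z$-connections, if there are any, form a torsor over the group of isomorphism classes of rank one $0$-connections. A rank one $0$-connection is an invertible $\oo_s$-module on $Y$ with a connection modulo $\hb^s$ that is flat modulo $\hb^{s-1}$. These are classified by $H^1(Y,\CC_s^\times)$. The action is independent of the choices, by the last paragraph of the proof of Lemma \ref{class}.

(i) We may assume that $E$ is trivial on each $U_a$. Suppose that $E$ is the reduction of a $z$-connection. Modulo $\hb$, the connections $\nabla_a$ differ by scalar forms, and for $s\ge2$ they have scalar curvature. This gives (a). Choose bases of the $V_a$ and write $\nabla_a=d+\theta_a$. Taking traces and determinants in \eqref{zconn}, we find
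\begin{gather*}
r\beta_a=d\Tr\theta_a,\qquad r\alpha_{ab}=\Tr\theta_a-\Tr\theta_b+d\log\det\phi_{ab},\\
t_{abc}^{\,r}=\det(\phi_{ab}\phi_{bc}\phi_{ac}^{-1}).
\end{gather*}
Write $\det\phi_{ab}$ as the product of its constant term $e_{ab}$ and an element of $1+\hb\oo_s$. The equations then say that $rz$ is cohomologous to $(1,d\log e_{ab},0)$. Hence $r\lambda(A,Y)=c_1(E)$.

Conversely, suppose the two conditions hold. Since $r$ is invertible, the connection on $\mathbb P(E)$ is given in local bases by traceless matrices $\theta_a$ of 1-forms. The connections $d+\theta_a$ on $E|_{U_a}$ differ by scalar forms, and taking traces shows that these forms are $\frac1rd\log e_{ab}$. For $s\ge2$ their curvatures are scalar and traceless, hence zero. So $E\otimes R_s$ is a $z'$-connection for $z'=(1,\frac1rd\log e_{ab},0)$. By assumption $z-z'$ is a coboundary, so there is a $(z-z')$-connection with reduction $\oo_Y$. The tensor product of the two is a $z$-connection with reduction $E$. \qed

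\section{Proof of the main result}

In this section $\kk$ has characteristic zero and $\ohb$ is a formal quantization of $X$. Put $A_s=\ohb/\hb^{s+1}\ohb$, so that $H(A_s,Y)=0$ for all $s$.

\subsection{}\label{limit}
Let $\wh B$ and $\wh N$ be the inverse limits of the sheaves $B$ and $N$ attached to the $A_s$. The constructions in Lemmas \ref{frames} and \ref{transitive} proceed by successive corrections lying in $\jj^m$ and $\nn^m$, for $m=1,2,\ldots$. They therefore produce frames for $\wh B$ and elements $g_{ab}\in\wh N(U_{ab})$. We obtain a cocycle $z$ of $\CC_\infty$ whose truncations represent the classes $\lambda(A_s,Y)$. Write its class as
\[
\lambda_0+\hb\lambda_1+\hb^2\lambda_2+\ldots,\qquad\lambda_0\in H^2(\Om_Y^{\ge1}),\quad\lambda_j\in H^2_\dr(Y)\ \text{ for }j\ge1.
\]
With these choices, the equivalences of Proposition \ref{equivalence} commute with truncation. A formal quantization of a bundle is the same as a compatible system of quantizations of finite order. Hence the proposition holds for $s=\infty$. The argument of \S\ref{proofgen} then gives Theorem \ref{general}(i),(ii) for $s=\infty$ as well. It remains to compute the classes $\lambda_j$.

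\subsection{}
Recall that $At(\ohb,Y)$ is the class of the Picard algebroid $J/J^2$, with bracket $\hb^{-1}[-,-]$ and with the symmetrized module structure $f\cdot a=\frac12(fa+af)$; see \cite[\S5.3]{BGKP} and \cite[\S4.1]{LY}. The following comparison is known \cite[\S1]{BC}. We include it to fix conventions.

\begin{lemma}\label{lambda0}
One has $\lambda_0=At(\ohb,Y)+\frac12c_1(K_Y)$.
\end{lemma}

\begin{proof}
The class of a Picard algebroid is represented by the differences and the curvatures of local $\oo_Y$-linear splittings. The maps $\tau_a$ split $J/J^2$ for the left module structure. Since $\wh N$ acts trivially on $J/J^2$, their differences and curvatures are the constant terms of $\alpha_{ab}$ and $\beta_a$.

Let $\mathrm{div}_a$ be the divergence with respect to the coordinate volume form on $U_a$. Then $\tau_a+\frac\hb2\mathrm{div}_a$ is a splitting for the symmetrized structure, with the same curvature. Finally, $\mathrm{div}_a-\mathrm{div}_b=-d\log e_{ab}$, where $e_{ab}$ are the transition functions of $K_Y$.
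\end{proof}

\subsection{}
We recall the description of the higher periods given in \cite{BGKP}. Let $\D$ be the formal Weyl algebra over $\kk[[\hb]]$ on generators $\xi_1,\ldots,\xi_n,\eta_1,\ldots,\eta_n$, with $[\eta_i,\xi_i]=\hb$ and all other pairs commuting. Put $\mathcal J=(\hb,\eta_1,\ldots,\eta_n)$ and $\mm=\D/\sum\D\eta_i$. The isomorphisms of the completed stalks of $\ohb$ at points of $Y$ with $\D$ that carry $J$ to $\mathcal J$ form a Harish-Chandra torsor $\mathcal P_{\mathcal J}$ on $Y$.

The pair $\langle\Aut(\D,\mm),\Der(\D,\mm)\rangle$ is a central extension of the structure pair of $\mathcal P_{\mathcal J}$ by $\langle\kk[[\hb]]^\times,\kk[[\hb]]\rangle$. Dividing by $\langle\kk^\times,\kk\rangle$, one gets a central extension by the vector group $\hb\kk[[\hb]]$. By \cite[Corollary 3.1.8, (4.3.3) and Lemma 5.2.2]{BGKP}, the obstruction to lifting $\mathcal P_{\mathcal J}$ to this last extension is
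\begin{equation}\label{obstruction}
\sum_{j\ge1}\hb^j\,i_Y^*\om_{j+1}.
\end{equation}
Here we have divided the class of \emph{loc.\ cit.} by $\hb$. As usual, the obstruction is computed, up to a sign depending on conventions, by the \v Cech--de Rham cocycle of any system of local lifts of the torsor and of its connection.

In terms of associated bundles, such a system is described as follows. The flat bundle of algebras associated with $\D$ is the jet bundle $\W$, that is, the completion of $\oo_Y\otimes\wh B$ along the diagonal, with the connection $d\otimes1$. A local lift is a $\W$-module $\NN_a$ on $U_a$ such that $(\W,\NN_a)\cong\oo_{U_a}\wh\otimes(\D,\mm)$, together with a connection $\nabla'_a$ on $\NN_a$ that commutes with $\wh B$. Given $\W$-linear isomorphisms $\psi_{ab}:\NN_b\to\NN_a$, we get a scalar cocycle
\begin{equation}\label{jetcocycle}
\bigl(\psi_{ab}\psi_{bc}\psi_{ac}^{-1},\ \ \nabla'_a-\psi_{ab}\nabla'_b\psi_{ab}^{-1},\ \ (\nabla'_a)^2\bigr).
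\end{equation}
Once its constant terms are discarded, it represents \eqref{obstruction} up to sign.

\begin{proposition}\label{lambdaj}
For $j\ge1$ one has $\lambda_j=\pm\,i_Y^*\om_{j+1}$.
\end{proposition}

\begin{proof}
We construct local lifts for which \eqref{jetcocycle} equals $-z$.

Let $\YY$ be the formal completion of $Y\times Y$ along the diagonal, with projections $q_1,q_2$. Over a chart we have $\oo_\YY=\oo_U[[\xi_1,\ldots,\xi_n]]$, where $\xi_i=q_2^*x_i-q_1^*x_i$. By the formal Poincar\'e lemma, the complex of forms on $\YY$ that pull back to zero on the diagonal is exact on sections over any chart. So its total \v Cech complex is exact. After taking the logarithm of the first component, each coefficient of $q_2^*z-q_1^*z$ is a cocycle in this complex. Hence there is a $(q_2^*z-q_1^*z)$-connection $(\NN_a,\nabla_a,\phi_{ab})$ on $\YY$ with $\NN_a=\oo_\YY[[\hb]]|_{U_a}$.

Write $\nabla_a=\nabla'_a+\nabla''_a$ for the components along the first and second factors. The curvature $q_2^*\beta_a-q_1^*\beta_a$ has no mixed term. Thus $\nabla''_a$ has curvature $q_2^*\beta_a$, the component $\nabla'_a$ has curvature $-q_1^*\beta_a$, and the two commute. By Lemma \ref{local}, $\NN_a$ is a $\wh B$-module in which $\sigma_a(f)$ acts as $q_2^*f$ and $\tau_a(v)$ acts as $\hb\nabla''_{a,v}$. It is an inverse limit of admissible modules. The operators $q_1^*f$ and $\nabla'_{a,v}$ are endomorphisms of this module. So $\NN_a$ is a $\W$-module with a connection commuting with $\wh B$.

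Write $\nabla''_{a,\partial_i}=\partial/\partial\xi_i+\theta_i$. Embed $\oo_\YY[[\hb]]$ in $\W$ by means of $\sigma_a$, and put $\eta_i=\tau_a(\partial_i)-\hb\theta_i$. The curvature equation for $\nabla''_a$ and \eqref{relations} show that the $\xi_i$ and $\eta_i$ satisfy the Weyl relations. Moreover, each $\eta_i$ kills $1\in\NN_a$. This gives the required isomorphism $(\W,\NN_a)\cong\oo_{U_a}\wh\otimes(\D,\mm)$.

Define $\psi_{ab}$ by \eqref{psi}. As in the proof of Proposition \ref{equivalence}, it is $\wh B$-linear. By the functoriality in Proposition \ref{action}, the operator $\rho(g_{ab})$ commutes with $q_1^*f$ and with $\nabla'_a$. Hence $\psi_{ab}$ is $\W$-linear, and
\[
\nabla'_a-\psi_{ab}\nabla'_b\psi_{ab}^{-1}=-q_1^*\alpha_{ab}.
\]
Finally, compare \eqref{triple} with the equation $\phi_{ab}\phi_{bc}=(q_2^*t_{abc}/q_1^*t_{abc})\,\phi_{ac}$. This gives $\psi_{ab}\psi_{bc}=q_1^*t_{abc}^{-1}\,\psi_{ac}$. So \eqref{jetcocycle} equals $-z$.
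\end{proof}

\subsection{Proof of Theorem \ref{main}}
We apply Theorem \ref{general} to $A_s$, and use \S\ref{limit} when $s=\infty$. Part (ii) is immediate. For part (i), decompose the equation $\frac1rc_1(E)=\lambda(A_s,Y)$ according to \eqref{split}.

By Lemma \ref{lambda0}, the first component is the equation in (b), taken in $H^2(\Om_Y^{[1,s]})$. For $s=1$ this group is $H^1(Y,\Om^1_Y)$. For $s\ge2$ the map $H^2(\Om_Y^{\ge1})\to H^2(\Om_Y^{[1,s]})$ is injective, because $H^2(\Om_Y^{\ge s+1})=0$. So the first component is equivalent to (b).

By Proposition \ref{lambdaj}, the component of $\hb^{j-1}$, for $2\le j\le s+1$, says that $i_Y^*\om_j$ maps to zero in $H^2(\Om_Y^{[0,s+1-j]})$. By the long exact sequence of cohomology, this means that $i_Y^*\om_j\in F^{s+2-j}H^2_\dr(Y)$. These are the conditions (c). \qed

\begin{corollary}
{\rm(i)} A vector bundle on $Y$ that has a quantization of each finite order has a formal quantization.

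{\rm(ii)} Suppose that some line bundle on $Y$ has a quantization of order $s\le\infty$. Let $M$ be a quantization of order $m<s$ of any line bundle on $Y$. If $m\ge2$, then $M/\hb^{m-1}M$ extends to order $s$. If $Y$ is projective and $m\ge1$, then $M$ itself extends to order $s$.
\end{corollary}

\begin{proof}
Part (i) follows from the criterion. For (ii), the torsor structures commute with truncation, so the question is about the image of $H^1(Y,\CC_s^\times)$ in $H^1(Y,\CC_m^\times)$. The latter group is the product of $H^1(\oo_Y^\times\to\Om_Y^1\to\ldots\to\Om_Y^m)$ and of the groups $\hb^jH^1(\Om_Y^{[0,m-j]})$ for $1\le j\le m$. If $m\ge2$, only the factors with $j=m-1$ and $j=m$ can fail to be in the image, and they do not affect $M/\hb^{m-1}M$. If $Y$ is projective, Hodge theory shows that $H^1_\dr(Y)$ surjects onto each $H^1(\Om_Y^{[0,q]})$ and that every algebraic connection on a line bundle is flat. So the map is then surjective.
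\end{proof}

\section{The bound on the characteristic}

Let $\kk$ be algebraically closed of characteristic $p>0$. We prove Theorem \ref{sharp}. The example uses the symplectic automorphism $(x,y)\mapsto(x+y^{p-1},y)$ of the plane, whose Hamiltonian would have to be $y^p/p$. Non-Hamiltonian symmetries of this kind, and the large center used below, are familiar from \cite{BK2}.

\subsection{}
Let $\EE$ be an ordinary elliptic curve and $e\in\EE$ a point of order $p$. Choose an affine open set $C\subset\EE$ with an \'etale map $x:C\to\mathbb A^1$. The surface
\[
\bigl\{((c_j)_{j\in\mathbb Z/p},\,y)\in C^p\times\mathbb A^1\ :\ x(c_j)=x(c_0)+jy^{p-1}\ \text{ for all }j\bigr\}
\]
is \'etale over $T^*\mathbb A^1$ via $(x(c_0),y)$. The diagonal copy of $C$ is a connected component of the locus $y=0$. Let $\Sigma$ be the component of the surface that contains it. The cyclic shift of the $c_j$ acts on $\Sigma$, fixes $C$ pointwise, and covers the map $(x,y)\mapsto(x+y^{p-1},y)$. Put
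\[
X^\sharp=T^*\EE\times T^*\EE\times\Sigma\ \supset\ Y^\sharp=\EE\times\EE\times C .
\]
Let $\gamma$ act on the first factor through translation by $e$, trivially on the second, and by the shift on the third. This is a free symplectic action of $\Gamma=\mathbb Z/p$. Let $\pi:X^\sharp\to X=X^\sharp/\Gamma$ be the quotient. Then $Y=Y^\sharp/\Gamma=(\EE/\langle e\rangle)\times\EE\times C$ is Lagrangian in $X$.

Put $Y_0=\EE\times\EE\times\mathbb A^1$. The completed Rees algebra $A_0$ of crystalline differential operators on $Y_0$ is a formal quantization of $T^*Y_0$. It is locally free over its center, and the center reduces modulo $\hb$ to the sheaf $\oo_{T^*Y_0}^{\,p}$ of $p$-th powers; see \cite{BK2}. The group $\Gamma$ acts on $A_0$ by translation on the first factor and by $x\mapsto x+y^{p-1}$, $y\mapsto y$ on the last, where $y=\hb\partial_x$.

The map $X^\sharp\to T^*Y_0$ is \'etale and equivariant. So $\oo_{X^\sharp}^{\,p}$ lifts uniquely, and hence equivariantly, to a complete algebra over the center of $A_0$ that is \'etale modulo each power of $\hb$. Tensoring $A_0$ with this algebra over the center, we obtain a $\Gamma$-equivariant formal quantization $A^\sharp$ of $X^\sharp$. Since the action is free, the higher cohomology of $\Gamma$ with coefficients in $\pi_*\mathcal F$ vanishes for every equivariant coherent sheaf $\mathcal F$. Therefore $\ohb=(\pi_*A^\sharp)^\Gamma$ is a formal quantization of $X$.

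The map $X^\sharp\to T^*Y^\sharp$ given on $\Sigma$ by $(c_0,y\,dx)$ is \'etale and identifies $Y^\sharp$ with the zero section. So the completion of $A^\sharp$ along $Y^\sharp$ is that of the Rees algebra of differential operators on $Y^\sharp$, and it has the standard module $\oo_{Y^\sharp}[[\hb]]$. The annihilator of the generator $1$ is generated by $y$ and by $\hb$ times the invariant vector fields on $\EE\times\EE$. These elements are fixed by $\gamma$. Hence the module is equivariant, and its invariants form a formal quantization of $\oo_Y$.

\subsection{Proof of Theorem \ref{sharp}}
Let $P$ be the pullback to $Y$ of the Poincar\'e bundle on the last two factors $\EE\times C$. Choose an affine cover $\{U_a\}$ of $Y$ that trivializes $P$, with transition functions $h_{ab}$. The bundle $L=P^{\otimes p}$ has transition functions $h_{ab}^p$, so $c_1(L)=0$. Put $s=p-1$. We show that $L$ has no quantization of order $s$.

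Let $B^\sharp$ be the quotient of $A^\sharp$ by the $(s+1)$-st power of the ideal of $Y^\sharp$, and let $\jj$ be the image of that ideal. Let $\sigma$ be the standard polarization of $B^\sharp$, given by the differential operators of order zero, and put $\sigma'=\gamma\sigma\gamma^{-1}$. The two polarizations agree on $\oo_{\EE\times\EE}$, and $\sigma'(x)=x+y^{s}$. We claim that, for every $h\in\oo_{Y^\sharp}$,
\begin{equation}\label{charp}
\sigma'(h)\equiv\sigma(h)\ \ (\mathrm{mod}\ \jj^s),\qquad\sigma'(h^p)=\sigma\bigl(h^p-\hb^s(\partial_xh)^p\bigr).
\end{equation}
The congruence is trivial for $p=2$. For $p>2$ it follows from Lemma \ref{frames}(ii) in order $s-1$.

Both sides of the second formula are ring homomorphisms from $\oo_{Y^\sharp}^{\,p}$ to the center of $B^\sharp$, and they agree modulo a nilpotent ideal. They agree on $\oo_{\EE\times\EE}^{\,p}$. They also agree on $x^p$, because in $B^\sharp$ Jacobson's formula gives
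\[
(x+y^{p-1})^p=x^p+y^{p(p-1)}+(\ad x)^{p-1}(y^{p-1})=x^p-\hb^{p-1}.
\]
Since $x$ is \'etale, the two homomorphisms coincide. This proves \eqref{charp}.

Suppose that $M$ is a quantization of $L$ of order $s$. Lift the chosen generators of $L$ to sections $m_a\in M(U_a)$. The sheaf $\pi_*A^\sharp$ is locally free as a right $\ohb$-module. So $M^\sharp=\pi_*A^\sharp\otimes_{\ohb}M$ is $R_s$-flat and $\Gamma$-equivariant, and the $m_a$ are invariant sections of it. Through $\sigma$, each $m_a$ freely generates $M^\sharp|_{U_a}$ over $\pi_*\oo_{Y^\sharp}\otimes R_s$. Hence
\[
m_b=\sigma\bigl(h_{ab}^p\exp f_{ab}\bigr)\,m_a
\]
for a \v Cech cocycle $f$ with values in $\hb\,\oo_{Y^\sharp}\otimes R_s$. The exponential is defined because $s<p$.

Apply $\gamma$ to this equation. The $m_a$ and the $h_{ab}$ are invariant. By the congruence in \eqref{charp}, the maps $\sigma$ and $\sigma'$ agree on multiples of $\hb$. The second formula in \eqref{charp} then gives
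\[
\gamma f_{ab}-f_{ab}=\hb^s\,(\partial_xh_{ab}/h_{ab})^p .
\]
Translations act trivially on $H^1(\EE,\oo_\EE)$, so $\gamma$ acts trivially on $H^1(Y^\sharp,\oo_{Y^\sharp})$. Thus the cocycle $(\partial_xh_{ab}/h_{ab})^p$ is a coboundary.

Now restrict to a curve $\{0\}\times\EE\times\{c\}$. There the class of $\partial_xh_{ab}/h_{ab}$ is the derivative at $c$ of the open embedding $C\to\mathrm{Pic}^0(\EE)$ defined by $P$, so it is nonzero. Since $\EE$ is ordinary, its image under Frobenius is nonzero as well. This is a contradiction. \qed

\subsection{Final remarks}
The component of $\lambda(A,Y)$ in $\hb^sH^2(Y,\oo_Y)$ can be the only obstruction. Let $Y$ be a complex abelian surface, $L$ an ample line bundle, and $X=T^*Y$. The Rees algebra of differential operators on $L$ gives a quantization of order $s$ with cocycle $(1,\alpha,0)$, where $\alpha$ represents $c_1(L)$. Let $v_{ab}$ be a cocycle of vector fields on $Y$, viewed as functions on $X$. Let $A$ be obtained by regluing this quantization with the automorphisms $1+\hb^s\{v_{ab},-\}$. One can then take $g_{ab}=\exp\iota(\pm\hb^{s-1}\tau_a(v_{ab}))$, and \eqref{defz} gives
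\[
\lambda(A,Y)=c_1(L)\pm\hb^s\,\langle[v],c_1(L)\rangle ,
\]
where the pairing is contraction into $H^2(Y,\oo_Y)$. The last term is nonzero for general $[v]\in H^1(Y,\T_Y)$.

We leave two questions open. When $A$ does not extend to a formal quantization, we have defined $\lambda(A,Y)$ by an explicit cocycle on $Y$, but we have not expressed it through a class on $X$. For $s\ge p-1$, we have shown that the criterion needs invariants of the bundle other than $c_1$, but we have not determined them.

\end{document}
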